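\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lpp}{\leq_{pp}}
\DeclareMathOperator{\Hom}{Hom}

\title{A direct construction of universal modules with pure embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the following theorem of Kucera
and Mazari-Armida.

\begin{theorem*}
Suppose that $T$ is a first-order theory of $R$-modules which has an
infinite model, and that any two models of $T$ embed purely in a third.
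Let $\lambda$ be an infinite cardinal such that $\lambda^{|T|}=\lambda$
or $\forall\mu<\lambda(\mu^{|T|}<\lambda)$. Then some model of $T$ of
cardinality $\lambda$ contains a pure copy of every model of $T$ of
cardinality $\lambda$.
\end{theorem*}

We write down a module that is universal among all $R$-modules and pass
from it to a model of $T$ by one application of compactness. The two
cardinal hypotheses are treated together. The proof uses no
amalgamation, quantifier elimination, stability theory or abstract
elementary classes.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification:
Primary: 03C60. Secondary: 03C50, 16D10, 20K20.}}

\tableofcontents

\section{Introduction}

Universal modules of uncountable cardinality go back to Eklof
\cite{eklof}, who worked with arbitrary embeddings. For pure embeddings
of abelian groups, Kojman and Shelah \cite{kojsh} found that existence
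depends on cardinal arithmetic, and Shelah \cite[1.2]{sh820} constructed
universal reduced torsion-free groups in many cardinals. Kucera and
Mazari-Armida \cite[3.19]{kuma} extended Shelah's result to first-order
classes of modules over any ring. The purpose of this paper is to give a
simpler proof of their theorem. Below, $\K^T$ is the class of models of
$T$ with pure embeddings and $|T|=|R|+\aleph_0$.

\textbf{Theorem \ref{main}.}
\textit{Suppose that $T$ is a first-order theory of $R$-modules which has
an infinite model, and that $\K^T$ has joint embedding. Let $\lambda$ be
an infinite cardinal such that $\lambda^{|T|}=\lambda$ or
$\forall\mu<\lambda(\mu^{|T|}<\lambda)$. Then there is a universal model
in $\K^T_\lambda$.}

The statement in \cite{kuma} also assumes amalgamation, which we do not
need (see Remark \ref{hyps}).

The original proof first shows that $\K^T$ is an abstract elementary
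class and that its Galois-types are $pp$-types. Both steps use
$pp$-quantifier elimination. It then derives Galois-stability from the
stability of complete theories of modules, and applies the general
existence theorem for universal extensions. The second cardinal
hypothesis takes two further transfinite constructions. A shorter argument
is given in \cite[3.12]{kuma} for the special case in which
$\lambda^{|T|}=\lambda$ and $\K^T$ is closed under direct sums. It relies
on the stability of modules and on the existence of saturated models in
stability cardinals. Later results for non-elementary classes
\cite{mazf}, \cite{mazs} are also obtained from stability, by way of
\cite[3.20]{kuma}. We know of no earlier proof of the theorem that avoids
stability.

Our proof counts no types and builds no models or embeddings by
recursion. It consists of two lemmas. The first (Lemma \ref{embed}) gives
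a module $U$ in which every module $N$ of cardinality $\lambda$ embeds
purely: for a fixed right module $F$, we embed the abelian group
$F\otimes_R N$ in a divisible group and take the adjoint map. The second
(Lemma \ref{finsat}) says that if pure submodules of $U$ have a common
elementary submodule $M$, then their $pp$-diagrams, overlapping as they do
in $U$, are together finitely satisfiable in $M$. So the elements of $U$
provide $\lambda$ many names for the elements of all the models at once,
and compactness finishes the proof. Apart from basic properties of tensor
products, the only results we use without proof are the compactness and
L\"owenheim--Skolem theorems and Fact \ref{div} on divisible groups.

The tools in both lemmas are classical. Duals of finitely presented
modules are a standard means of embedding a module purely in a
pure-injective one (see \cite{sten} and \cite{fak}, and compare
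\cite{war}). Lemma \ref{embed} is that construction with a direct sum of
divisible groups as target, together with a bound on supports. In Lemma
\ref{finsat} we separate subgroups of finite and infinite index by
Neumann's lemma \cite{neu}, as is done in the proof of $pp$-quantifier
elimination and in the study of forking in modules (see
\cite[Chapters 2 and 5]{prest}). Our contribution is the formulation of
the two lemmas and their use, through shared names, to obtain a universal
model. The argument does not recover the results of \cite{kuma} on
Galois-stability and limit models.

Section 2 fixes terminology and records two facts on abelian groups.
Section 3 proves the theorem and ends with explicit universal
torsion-free and reduced torsion-free groups.

\section{Preliminaries}

Our notation follows \cite{kuma}. General references are \cite{prest} for
modules and \cite{fuchs} for abelian groups.

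\subsection{Model theory of modules}

Throughout, $R$ is a ring with identity, and modules are left $R$-modules
unless we say otherwise. They are structures in the language
$L_R=\{0,+,-\}\cup\{r:r\in R\}$. We write $\|M\|$ for the cardinality of
$M$, $M^{(I)}$ for the direct sum of copies of $M$ indexed by $I$, and
$M\preceq N$ when $M$ is an elementary submodule of $N$.

A \emph{$pp$-formula} is a formula $\phi(\bar x)$ of the form
$\exists\bar y\,(B\bar x=A\bar y)$, where $A$ and $B$ are finite matrices
over $R$ and tuples are read as columns. Up to equivalence, $pp$-formulas
are closed under conjunction and existential quantification. The solution
set $\phi(M)$ is an additive subgroup of a finite power of $M$.

\begin{defin}
A homomorphism $f:M\to N$ is a \emph{pure embedding} if
$M\models\phi(\bar a)\Leftrightarrow N\models\phi(f(\bar a))$ for all
$pp$-formulas $\phi$ and all tuples $\bar a$ from $M$. We write $M\lpp N$
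if $M$ is a submodule of $N$ and the inclusion is a pure embedding.
\end{defin}

Homomorphisms preserve $pp$-formulas. Hence $f$ is a pure embedding as
soon as, for every $m\times n$ matrix $A$ over $R$ and every
$\bar b\in M^m$,
\begin{equation}\label{purity}
f(\bar b)\in AN^n\ \Longrightarrow\ \bar b\in AM^n.
\end{equation}
Injectivity is the case $A=(0)$.

\begin{defin}
A \emph{first-order theory of $R$-modules} is an $L_R$-theory $T$,
possibly incomplete, which contains the axioms for $R$-modules. We set
$|T|=|R|+\aleph_0$, denote by $\K^T$ the class of models of $T$ with pure
embeddings, and denote by $\K^T_\lambda$ its members of cardinality
$\lambda$.
\begin{enumerate}
\item $\K^T$ has \emph{joint embedding} if any two models of $T$ embed
purely in a common model of $T$.
\item $V\in\K^T_\lambda$ is \emph{universal in $\K^T_\lambda$} if every
member of $\K^T_\lambda$ embeds purely in $V$.
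\end{enumerate}
\end{defin}

\subsection{Abelian groups}

Let $D=\Q\oplus\Q/\Z$. Every abelian group embeds in a divisible group,
and every divisible group is a direct sum of copies of $\Q$ and of
Pr\"ufer groups. This gives:

\begin{fact}[{\cite[Chapter 4]{fuchs}}]\label{div}
Every abelian group embeds in $D^{(J)}$ for some set $J$.
\end{fact}

The second fact is Neumann's lemma. We include the usual proof.

\begin{fact}[{\cite[\S 4]{neu}}]\label{neumann}
If an abelian group $G$ is the union of finitely many subgroups, then it
is the union of those among them that have finite index.
\end{fact}
\begin{proof}
First, $G$ is not a finite union of cosets of subgroups of infinite
index. Otherwise take such a cover involving as few subgroups as possible,
and let $H$ be one of them. Some coset of $H$ does not occur in the cover,
so it is covered by finitely many cosets of the other subgroups. By
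translation the same holds for every coset of $H$. Thus $H$ can be
eliminated, a contradiction.

Now suppose that $v\in G$ lies in none of the given subgroups of finite
index, and let $K$ be their intersection ($K=G$ if there are none). The
coset $v+K$ misses all of them, so it is covered by the given subgroups of
infinite index. Finitely many translates of $v+K$ cover $G$, which
contradicts the first paragraph.
\end{proof}

\section{Universal models in first-order classes of modules}

Each of the two cardinal hypotheses of the theorem implies the following
one, which is in force for the whole section.

\begin{hypothesis}\label{hyp}
$\kappa=|R|+\aleph_0$, and $\lambda$ is an infinite cardinal such that
$\mu^\kappa\leq\lambda$ for every $\mu<\lambda$. In particular,
$\kappa<2^\kappa\leq\lambda$.
\end{hypothesis}

\subsection{A universal module}

\begin{defin}\label{defU}
For an $m\times n$ matrix $A$ over $R$, let $F_A$ be the right $R$-module
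$R^m/AR^n$. Let $F=\bigoplus_A F_A$, where $A$ ranges over all finite
matrices over $R$. Define
\[
U_\alpha=\Hom_\Z\bigl(F,D^{(\alpha\times\kappa)}\bigr)
\quad\text{for }\alpha<\lambda,
\qquad\qquad U=\bigcup_{\alpha<\lambda}U_\alpha .
\]
We regard the $U_\alpha$ as an increasing chain of submodules of
$\Hom_\Z(F,D^{(\lambda\times\kappa)})$, on which $R$ acts by
$(rh)(x)=h(xr)$.
\end{defin}

Since $\|F\|\leq\kappa$, we have
$\|U_\alpha\|\leq(|\alpha|+\kappa)^\kappa\leq\lambda$ for every
$\alpha<\lambda$. Therefore
\begin{equation}\label{size}
\|U_\kappa\|\leq 2^\kappa\qquad\text{and}\qquad\|U\|\leq\lambda .
\end{equation}

\begin{lemma}\label{embed}
For every module $N=\{a_i:i<\lambda\}$ there is a pure embedding
$f:N\to U$ such that $f(a_i)\in U_{i+1}$ for all $i<\lambda$.
\end{lemma}
\begin{proof}
By Fact \ref{div} there is an embedding of abelian groups
$e:F\otimes_R N\to D^{(J)}$ for some set $J$. Let $J_i\subseteq J$ be the
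union of the supports of the elements $e(x\otimes a_i)$ for $x\in F$, so
that $|J_i|\leq\kappa$. The coordinates outside $\bigcup_{i<\lambda}J_i$
vanish on the image of $e$, and we discard them. Rename the remaining
coordinates so that
$J_i\setminus\bigcup_{j<i}J_j\subseteq\{i\}\times\kappa$ for every $i$.
Then $e$ is an embedding into $D^{(\lambda\times\kappa)}$ and
$J_i\subseteq(i+1)\times\kappa$. Define
\[ f(a)(x)=e(x\otimes a)\qquad(a\in N,\ x\in F). \]
Then $f(a_i)\in U_{i+1}$, and $f$ is $R$-linear because
$x\otimes ra=xr\otimes a$.

To check \eqref{purity}, let $A=(r_{jk})$ be an $m\times n$ matrix and
suppose that $f(\bar b)=A\bar h$ with $\bar b\in N^m$ and $\bar h\in U^n$.
Let $\epsilon_1,\dots,\epsilon_m\in F_A$ be the images of the standard
basis of $R^m$. They satisfy $\sum_j\epsilon_jr_{jk}=0$ for each $k$, so
\[
e\Bigl(\sum_j\epsilon_j\otimes b_j\Bigr)
=\sum_j f(b_j)(\epsilon_j)
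=\sum_k h_k\Bigl(\sum_j\epsilon_jr_{jk}\Bigr)=0 .
\]
As $e$ is injective, $\sum_j\epsilon_j\otimes b_j$ is zero in the direct
summand $F_A\otimes_R N$ of $F\otimes_R N$. Under the canonical
isomorphism $F_A\otimes_R N\cong N^m/AN^n$, this says that
$\bar b\in AN^n$.
\end{proof}

\subsection{Universal models}

The module $U$ need not be a model of the given theory. We use its
elements as names, and take a variable $x_u$ for each $u\in U$.

\begin{defin}
For $M\lpp U$, let $\Delta_M$ be the set of all formulas
$\theta(x_{u_1},\dots,x_{u_\ell})$ such that:
\begin{enumerate}
\item $\theta$ is a $pp$-formula or the negation of one, and
$U\models\theta(u_1,\dots,u_\ell)$.
\item There is $N$ with $M\preceq N\lpp U$ and $u_1,\dots,u_\ell\in N$.
\end{enumerate}
\end{defin}

Thus $\Delta_M$ is the union of the $pp$-diagrams of all the elementary
extensions of $M$ that are pure in $U$.

\begin{lemma}\label{finsat}
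If $M\lpp U$, then every finite subset of $\Delta_M$ is satisfiable in
$M$.
\end{lemma}
\begin{proof}
The conjunction of a finite subset of $\Delta_M$ can be written as
\begin{equation}\label{conj}
\sigma(\bar x)\wedge\bigwedge_{k<n}\neg\phi_k(\bar x_k),
\end{equation}
where $\sigma$ and the $\phi_k$ are $pp$-formulas and each $\bar x_k$ is
a tuple of variables taken from $\bar x$. For a tuple $\bar v$ of the same
length as $\bar x$, write $\bar v_k$ for the part corresponding to
$\bar x_k$. Let $\bar u$ be the tuple of elements of $U$ that index
$\bar x$. Then $\bar u$ satisfies \eqref{conj} in $U$, and each
$\bar u_k$ lies in some $N_k$ with $M\preceq N_k\lpp U$.

Let $G=\sigma(M)$ and $H_k=\{\bar v\in G:\bar v_k\in\phi_k(M)\}$. We must
show that $G\neq\bigcup_{k<n}H_k$. Let $I$ be the set of $k$ such that
$H_k$ has finite index in $G$. By Fact \ref{neumann}, it suffices to find
an element of $G$ outside $\bigcup_{k\in I}H_k$.

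Fix $k\in I$, and let $\sigma_k(\bar y)$ be the $pp$-formula
$\exists\bar x\,(\sigma(\bar x)\wedge\bar y=\bar x_k)$. The map
$\bar v\mapsto\bar v_k$ sends $G$ onto $\sigma_k(M)$ and $H_k$ into
$\phi_k(M)$, so finitely many cosets of $\phi_k(M)$ cover $\sigma_k(M)$.
Since $M\preceq N_k$, the cosets of $\phi_k(N_k)$ with the same
representatives cover $\sigma_k(N_k)$. Since $N_k\lpp U$, we have
$\bar u_k\in\sigma_k(N_k)$. Hence there is a tuple $\bar m_k$ from $M$
with $\bar u_k-\bar m_k\in\phi_k(U)$. As $\bar u_k\notin\phi_k(U)$, we get
$\bar m_k\notin\phi_k(M)$.

Now
\[ \sigma(\bar x)\wedge\bigwedge_{k\in I}\phi_k(\bar x_k-\bar m_k) \]
is a $pp$-formula with parameters in $M$, and $\bar u$ satisfies it in
$U$. Since $M\lpp U$, it has a solution $\bar v$ in $M$. Then
$\bar v\in G$, and for $k\in I$ the tuple $\bar v_k$ lies in the nonzero
coset $\bar m_k+\phi_k(M)$, so $\bar v\notin H_k$.
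\end{proof}

We can now prove the theorem.

\begin{theorem}\label{main}
Suppose that $T$ is a first-order theory of $R$-modules which has an
infinite model, and that $\K^T$ has joint embedding. Let $\lambda$ be an
infinite cardinal such that $\lambda^{|T|}=\lambda$ or
$\forall\mu<\lambda(\mu^{|T|}<\lambda)$. Then there is a universal model
in $\K^T_\lambda$.
\end{theorem}
\begin{proof}
Hypothesis \ref{hyp} holds with $\kappa=|T|$. Let $\mathcal{M}$ be the set
of all $M\in\K^T_\kappa$ such that $M\lpp U$ and $M\subseteq U_\kappa$. By
\eqref{size}, $|\mathcal{M}|\leq(2^\kappa)^\kappa=2^\kappa\leq\lambda$.
Add to $L_R$ a new constant $c_{M,u}$ for each
$(M,u)\in\mathcal{M}\times U$. The resulting language has cardinality at
most $\lambda$. Let $\Sigma_M$ be obtained from $\Delta_M$ by substituting
$c_{M,u}$ for each $x_u$, and let
\[ \Sigma=T\cup\bigcup_{M\in\mathcal{M}}\Sigma_M . \]

A finite subset of $\Sigma$ is contained in
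$T\cup\Sigma_{M_1}\cup\dots\cup\Sigma_{M_n}$ for some distinct
$M_1,\dots,M_n\in\mathcal{M}$. By Lemma \ref{finsat}, its part in
$\Sigma_{M_j}$ can be satisfied in $M_j$, and hence in any module in which
$M_j$ embeds purely. Different parts have no new constants in common, and
by joint embedding $M_1,\dots,M_n$ embed purely in a single model of $T$.
So the finite subset has a model. By compactness and L\"owenheim--Skolem,
$\Sigma$ has a model $V$ with $\|V\|\leq\lambda$.

Let $N\in\K^T_\lambda$. Choose $M\preceq N$ of cardinality $\kappa$, and
enumerate $N=\{a_i:i<\lambda\}$ so that $M=\{a_i:i<\kappa\}$. By Lemma
\ref{embed} we may assume that $N\lpp U$ and $M\subseteq U_\kappa$. Then
$M\in\mathcal{M}$. Since $V\models\Sigma_M$, the map $N\to V$ given by
$u\mapsto c_{M,u}^V$ preserves all $pp$-formulas and their negations. The
formulas $x+y=z$ and $rx=y$ are $pp$-formulas, so this map is a
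homomorphism, and thus a pure embedding.

Finally, $\K^T_\lambda$ is not empty, because $T$ has an infinite model
and $\lambda\geq\kappa$. Hence $\|V\|=\lambda$, and the $L_R$-reduct of
$V$ is universal in $\K^T_\lambda$.
\end{proof}

\begin{remark}\label{hyps}
Omitting amalgamation simplifies the proof but does not enlarge the class
of theories covered, since joint embedding implies amalgamation in $\K^T$.
Indeed, let $M\lpp N_1,N_2$ be models of $T$ and let $f_\ell:N_\ell\to N$
be pure embeddings in a model of $T$. The map $f_1(a)\mapsto f_2(a)$, for
$a\in M$, preserves $pp$-formulas and their negations in $N$. By
$pp$-quantifier elimination every such partial map of $N$ is elementary
\textup{\cite[2.17]{prest}}, so it extends to an automorphism $g$ of an
elementary extension of $N$. The pure embeddings $g\circ f_1$ and $f_2$
then agree on $M$.
\end{remark}

\subsection{Torsion-free and reduced torsion-free groups}

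For torsion-free abelian groups, Lemma \ref{embed} alone gives explicit
versions of the universal groups of \cite[3.22]{kuma} and
\cite[1.2]{sh820}. Write $t(G)$ for the torsion subgroup of $G$ and $d(G)$
for its largest divisible subgroup. We use the standard fact that a
subgroup $H$ of an abelian group $G$ is pure exactly when $H\cap nG=nH$
for all $n\geq 1$. The passage from (1) to (2) below, by removing the
divisible part, is taken from \cite[\S 3.3]{kuma}.

\begin{cor}
Let $R=\Z$, let $\lambda$ be an infinite cardinal such that
$\lambda^{\aleph_0}=\lambda$ or
$\forall\mu<\lambda(\mu^{\aleph_0}<\lambda)$, and let $W=U/t(U)$ with $U$
as in Definition \ref{defU}. With respect to pure embeddings:
\begin{enumerate}
\item $W$ is a universal torsion-free abelian group of cardinality
$\lambda$.
\item $W/d(W)$ is a universal reduced torsion-free abelian group of
cardinality $\lambda$.
\end{enumerate}
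\end{cor}
\begin{proof}
The group $W$ is torsion-free. Since $d(W)$ is a direct summand of $W$,
the group $W/d(W)$ is reduced and torsion-free.

Let $N$ be torsion-free of cardinality $\lambda$. By Lemma \ref{embed} we
may assume that $N\lpp U$, and clearly $N\cap t(U)=0$. Suppose that
$a\in N$ and $a-nu\in t(U)$ for some $u\in U$. Then $ma=mnu$ for some
$m\geq 1$. By purity $ma=mnb$ for some $b\in N$, and so $a=nb$. Thus
$N\to W$ is a pure embedding.

Identify $N$ with its image in $W$, and assume that $N$ is also reduced.
For $n\geq 1$ we have $d(W)\subseteq nW$, so $N\cap(nW+d(W))=nN$. In
particular $N\cap d(W)\subseteq\bigcap_{n\geq 1}nN$. This last group is
divisible because $N$ is torsion-free, so it is zero. Thus $N\to W/d(W)$
is a pure embedding.

Both groups have cardinality at most $\lambda$ by \eqref{size}, and both
contain a copy of $\Z^{(\lambda)}$.
\end{proof}

\end{document}
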